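\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[plainpages=false]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{No-local-collapsing along Ricci flow\\ \large---a proof by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of B.~Wang's improvement of Perelman's no-local-collapsing theorem. One application of the maximum principle yields a Li-Yau type inequality on the final time slice, and the theorem follows by integrating it. We use no entropy monotonicity, reduced distance or heat kernel estimate. The method also covers complete Ricci flows with unbounded curvature.
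\end{abstract}

\tableofcontents

\section{Introduction}

Let $M^m$ be a connected manifold without boundary. A Ricci flow on $M$ is a smooth family of metrics with
\begin{align}
 \partial_t g=-2Rc.
\end{align}
We call the flow complete if each $g(t)$ is complete. To take limits of such flows one needs lower volume bounds, and Perelman~\cite{Pe} found two. The first comes from his entropy and depends on the whole initial metric. The second \cite[Theorem 8.2]{Pe} comes from the reduced volume and is local, but it applies only to balls with bounded $|Rm|$ on a parabolic neighborhood. B.~Wang~\cite[Theorem 1.1]{BW} showed that an upper bound for the scalar curvature $R$ on the ball, at one time, is enough. A closely related local Sobolev inequality had been obtained by Q.~Zhang~\cite[Theorem 6.3.2]{Zh}. Our purpose is to give an elementary proof of Wang's theorem.

\begin{theorem}[\textbf{Improved no-local-collapsing}]\label{thm:main}
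Let $A>1$, and let $\{(M^m,g(t)),\,0\le t\le r_0^2\}$ be a complete Ricci flow with
\begin{align}\label{eq:hyp}
 |Rm|\le m^{-1}r_0^{-2}\ \text{ on } B_{g(0)}(x_0,r_0)\times[0,r_0^2],
 \qquad |B_{g(0)}(x_0,r_0)|_{g(0)}\ge A^{-1}r_0^m .
\end{align}
Let $A^{-1}r_0^2\le t\le r_0^2$ and $0<r\le r_0$. If $B_{g(t)}(x,r)\subset B_{g(t)}(x_0,Ar_0)$ and $R(\cdot,t)\le r^{-2}$ on $B_{g(t)}(x,r)$, then
\begin{align}
 |B_{g(t)}(x,r)|_{g(t)}\ge\kappa r^m,\qquad \kappa=c_m e^{-m}A^{-1}e^{-25A^3},
\end{align}
where $c_m=e^{-2}\,2^{-m(m+5)/2}$.
\end{theorem}

In~\cite{BW} each time slice is also assumed to have bounded curvature. We shall not need this. Wang's application to the K\"ahler Ricci flow on minimal models of general type is deduced from Theorem~\ref{thm:main} in \cite[Section 8]{BW}, and we do not repeat that deduction.

On a Ricci-flat manifold, Theorem~\ref{thm:main} follows from the Bishop-Gromov inequality. In general it follows in a few lines from the next statement, which plays the same role.

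\begin{theorem}[\textbf{Volume comparison on a time slice}]\label{thm:vol}
Let $\{(M^m,g(t)),\,0\le t\le T\}$ be a complete Ricci flow, and measure balls and volumes by $g(T)$. If $0<r\le\sqrt T$ and $R(\cdot,T)\le r^{-2}$ on $B(x,r)$, then for every $D>0$
\begin{align}\label{eq:vol}
 \frac{|B(x,r)|}{r^m}\ge c_m\,e^{-(D+1)^2}\,\frac{|B(x,D\sqrt T)|}{T^{m/2}} .
\end{align}
\end{theorem}

Wang's proof combines minimizers of a localized entropy, a differential Harnack inequality for them, and estimates of the reduced distance. The shortest proofs known to us use instead Bamler's theory of the pointed Nash entropy~\cite{Ba}; see Jian~\cite{Ji} and Chan-Ma-Zhang~\cite{CMZ}. Indeed, for closed flows, \eqref{eq:vol} follows with other constants from the lower and upper volume bounds of \cite[Theorems 6.1 and 8.1]{Ba} (cf.\ also \cite[Corollary 1.4]{CMZ} and \cite{JS,CL}). That deduction is brief, but it rests on the entropy and heat kernel estimates of~\cite{Ba}. Recently Huang-Peng~\cite{HP1,HP2} extended Perelman's entropy monotonicity and Wang's Harnack inequality to complete flows without curvature bounds.

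The argument below uses none of these results. Take $T=1$ and a positive supersolution $U$ of the conjugate heat equation. Run the \emph{forward} heat equation from $\log U(\cdot,s)$ at time $s$ until time $1$, and call the result $G(\cdot,s)$. This is a family of functions on the fixed manifold $(M,g(1))$. The maximum principle shows that
\begin{align}\label{eq:intro}
 \partial_sG+|\nabla G|^2\le\frac{m}{2(1-s)},\qquad \partial_sG+|\nabla G|^2\le R-2\Delta G .
\end{align}
Integrating the first inequality along geodesics bounds $G$ from above in terms of the volume of a large ball. Integrating the second against a cutoff function bounds an average of $G$ from below in terms of the volume of a small ball. Together these bounds give \eqref{eq:vol}.

The ingredients have a history. The Bochner formula in Lemma~\ref{lem:bochner} is due to Flaim-Hupp~\cite[Theorem 1.4]{FH}, who derive from it gradient estimates, transport inequalities and Perelman's monotonicity formulas. Its case $a\equiv1$ is older \cite[Lemma 6.88]{RF1}, \cite{St}. Differentiating the heat flow of a logarithm with respect to its starting time is a standard semigroup device; compare~\cite{BL} and the log-Harnack inequalities of~\cite{BGL,FW}. The integration along paths is that of Li-Yau~\cite{LY}, and the choice of a doubling radius is Perelman's (cf.\ \cite[Remark 13.13]{KL}). What we have not found in the literature is the pair \eqref{eq:intro} and its use to prove non-collapsing directly.

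The paper is arranged as follows. Section~\ref{sec:bochner} contains the Bochner formula, Section~\ref{sec:LY} proves \eqref{eq:intro}, and Section~\ref{sec:nlc} deduces the two theorems. These three sections are a complete proof when the curvature is bounded on space-time, which is the usual setting and includes all closed flows. Section~\ref{sec:complete} justifies the same argument on an arbitrary complete flow.

\section{A Bochner formula for the heat equation}\label{sec:bochner}

We work with a complete Ricci flow on $[0,1]$ and write
\[
 \square=\partial_t-\Delta,\qquad \square^*=-\partial_t-\Delta+R .
\]
Until Section~\ref{sec:complete} we assume that $|Rm|$ is bounded on $M\times[0,1]$. This serves only to supply two classical facts (cf.\ \cite{CLN,Shi}).
\begin{itemize}
\item[(A)] A bounded function $Q$ with $\square Q\ge0$ remains nonnegative if it is so initially. Each bounded smooth function $\phi$ is the value at time $s$ of a unique bounded heat solution, denoted by $P_{s,t}\phi$. Also $R\ge-\frac m{2t}$.
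\item[(B)] On subintervals of $[\frac12,1]$, a bounded solution of the heat or conjugate heat equation has bounded derivatives of all orders, provided its initial or terminal value does.
\end{itemize}
Fact (B) follows from Shi's estimates and local parabolic regularity, and is trivial if $M$ is closed.

For a number $a$ and a function $\phi$, put
\begin{align}
 S_a(\phi)=a^2R-2a\Delta\phi-|\nabla\phi|^2 .
\end{align}

\begin{lemma}[\textbf{Bochner formula}, cf.\ Flaim-Hupp~\cite{FH}]\label{lem:bochner}
If $\square\phi=0$ and $a=a(t)$, then
\begin{align}\label{eq:bochner}
 \square S_a(\phi)+\frac m2(a')^2=2\Big|a\,Rc-\nabla^2\phi+\frac{a'}2g\Big|^2 .
\end{align}
\end{lemma}

\begin{proof}
Along the Ricci flow we have
\begin{align}\label{eq:three}
 \square R=2|Rc|^2,\qquad \square\Delta\phi=2\langle Rc,\nabla^2\phi\rangle,\qquad \square|\nabla\phi|^2=-2|\nabla^2\phi|^2 .
\end{align}
Hence $\square S_a(\phi)=2|a\,Rc-\nabla^2\phi|^2+2a'(aR-\Delta\phi)$. Now complete the square.
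\end{proof}

\begin{lemma}[\textbf{Mass bound}]\label{lem:mass}
Let $u_1\in C_c^\infty(M)$ be nonnegative with $\int u_1\,dv_{g(1)}=1$. There is a bounded smooth solution $u\ge0$ of $\square^*u=0$ on $M\times[\frac12,1]$ such that $u(\cdot,1)=u_1$ and
\begin{align}\label{eq:mass}
 \int_M P_{\frac12,1}\big(u(\cdot,\tfrac12)\big)\,dv_{g(1)}\le2^{m/2}.
\end{align}
\end{lemma}

\begin{proof}
By (A) we have $\square^*t^{-m/2}\ge0$. If $M$ is closed, then $0\le u\le t^{-m/2}\sup u_1$ by comparison, and $\int u\,dv$ is constant in time. The heat solution $h\ge0$ starting from $u(\cdot,\frac12)$ satisfies
\[
 \frac d{dt}\int h\,dv=-\int Rh\,dv\le\frac m{2t}\int h\,dv,
\]
which gives \eqref{eq:mass}. If $M$ is noncompact, solve both equations with zero boundary values on an exhaustion by smooth bounded domains. The outward normal derivatives are nonpositive, so the boundary terms only decrease the masses, and the same bounds hold. Then pass to the increasing limit.
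\end{proof}

\section{A Li-Yau type inequality on the final time slice}\label{sec:LY}

Let $u$ be as in Lemma~\ref{lem:mass} and fix $\epsilon>0$. On $M\times[\frac12,1]$ define
\begin{align}\label{eq:def}
 U=u+\epsilon t^{-m/2},\qquad w=\log U,\qquad G(\cdot,s)=P_{s,1}\big(w(\cdot,s)\big).
\end{align}
The term $\epsilon t^{-m/2}$ makes $w$ bounded while keeping $\square^*U\ge0$. Since $\square^*U=U\,(S_1(w)-\square w)$, we have
\begin{align}\label{eq:super}
 \square w\le S_1(w).
\end{align}
We regard $G(\cdot,s)$ as a function on $(M,g(1))$. In formulas involving $G$, all geometric quantities are those of $g(1)$.

\begin{proposition}[\textbf{Li-Yau type inequality}]\label{prop:LY}
For all $b\in\mathbb R$ and $s\in[\frac12,1)$,
\begin{align}\label{eq:LY}
 \partial_sG\le b^2R-2b\Delta G-|\nabla G|^2+\frac{m(1-b)^2}{2(1-s)} .
\end{align}
\end{proposition}

\begin{proof}
Fix $s$, and let $a(t)$ be the affine function with $a(s)=1$ and $a(1)=b$. On $M\times[s,1]$ consider
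\[
 Q=S_a\big(P_{s,t}w(\cdot,s)\big)+\frac m2(a')^2(t-s)-P_{s,t}\big(\square w(\cdot,s)\big).
\]
It is bounded by (B), satisfies $\square Q\ge0$ by \eqref{eq:bochner}, and is nonnegative at $t=s$ by \eqref{eq:super}. Hence $Q\ge0$ at $t=1$. This is \eqref{eq:LY}, because Duhamel's formula
\[
 w(\cdot,1)=G(\cdot,s)+\int_s^1P_{\sigma,1}\big(\square w(\cdot,\sigma)\big)\,d\sigma
\]
gives $\partial_sG=P_{s,1}\big(\square w(\cdot,s)\big)$.
\end{proof}

The cases $b=0$ and $b=1$ are the two inequalities in \eqref{eq:intro}. We first use $b=0$.

\begin{corollary}[\textbf{Upper bound of $G$}]\label{cor:upper}
Let $x\in M$, $D,L>0$ and $0<\tau\le\frac14$. For every $z\in B(x,L)$,
\begin{align}\label{eq:upper}
 G(z,1-\tau)\le(D+L)^2-\frac m2\log\tau+\log\big(|B(x,D)|^{-1}+\epsilon\big).
\end{align}
\end{corollary}

\begin{proof}
Let $y\in B(x,D)$, and let $\gamma:[\frac12,1-\tau]\to M$ be a minimizing geodesic from $y$ to $z$. By \eqref{eq:LY} with $b=0$,
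\[
 \frac d{ds}G(\gamma(s),s)\le\frac m{2(1-s)}-|\nabla G|^2+|\nabla G||\dot\gamma|\le\frac m{2(1-s)}+\frac{|\dot\gamma|^2}4 .
\]
The interval has length at least $\frac14$, so integration gives
\begin{align}\label{eq:harnack}
 G(z,1-\tau)\le G(y,\tfrac12)-\frac m2\log(2\tau)+(D+L)^2 .
\end{align}
The exponential of a heat solution is a subsolution. Thus (A) implies
\[
 e^{G(\cdot,\frac12)}\le P_{\frac12,1}\big(U(\cdot,\tfrac12)\big)=P_{\frac12,1}\big(u(\cdot,\tfrac12)\big)+2^{m/2}\epsilon .
\]
By \eqref{eq:mass}, the average of $e^{G(\cdot,\frac12)}$ over $B(x,D)$ is at most $2^{m/2}(|B(x,D)|^{-1}+\epsilon)$. Choose $y$ in \eqref{eq:harnack} where $e^{G(\cdot,\frac12)}$ does not exceed this average.
\end{proof}

\section{The no-local-collapsing theorem}\label{sec:nlc}

We now use the case $b=1$.

\begin{proposition}[\textbf{Local logarithmic Sobolev inequality}]\label{prop:LSI}
On $(M,g(1))$, let $\psi$ be a Lipschitz function vanishing outside $B(x,L)$, with $\int\psi^2dv=1$. For $0<\tau\le\frac14$ and $D>0$,
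\begin{align}\label{eq:LSI}
\begin{split}
 \int\psi^2\log\psi^2\,dv\le{}&\tau\int\big(4|\nabla\psi|^2+R\psi^2\big)dv-\frac m2\log\tau\\
 &+(D+L)^2-\log|B(x,D)| .
\end{split}
\end{align}
\end{proposition}

\begin{proof}
By approximation we may assume $\psi\in C_c^\infty(B(x,L))$. Define $G$ by \eqref{eq:def} with $u_1=\psi^2$, so that $G(\cdot,1)=\log(\psi^2+\epsilon)$. For each $s$,
\begin{align*}
 \int\big(R-2\Delta G-|\nabla G|^2\big)\psi^2dv
 &=\int\big(R\psi^2+4|\nabla\psi|^2-|\psi\nabla G-2\nabla\psi|^2\big)dv\\
 &\le\int\big(R\psi^2+4|\nabla\psi|^2\big)dv .
\end{align*}
Integrate \eqref{eq:LY} with $b=1$ over $s\in[1-\tau,1]$, and then against $\psi^2dv$. We obtain
\[
 \int\psi^2\log(\psi^2+\epsilon)\,dv\le\int G(\cdot,1-\tau)\,\psi^2dv+\tau\int\big(4|\nabla\psi|^2+R\psi^2\big)dv .
\]
Insert \eqref{eq:upper} and let $\epsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vol}]
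Rescale so that $T=1$, and write $V(\rho)=|B(x,\rho)|$. Let $\rho$ be the largest of the radii $r,\frac r2,\frac r4,\dots$ for which $V(\rho)\le2^{m+1}V(\frac\rho2)$. It exists because $V(\rho)/V(\frac\rho2)\to2^m$ as $\rho\to0$. At each earlier radius in the list, halving the radius decreases the volume ratio. Hence
\begin{align}\label{eq:ratio}
 r^{-m}V(r)\ge\rho^{-m}V(\rho).
\end{align}
Let $\psi=c\,(\rho-d(x,\cdot))_+$, with $c>0$ chosen so that $\int\psi^2dv=1$. Then $c^2\rho^2V(\frac\rho2)\le4$, and therefore
\[
 \int\big(4|\nabla\psi|^2+R\psi^2\big)dv\le4c^2V(\rho)+r^{-2}\le(2^{m+5}+1)\rho^{-2}.
\]
Jensen's inequality gives $\int\psi^2\log\psi^2dv\ge-\log V(\rho)$. So \eqref{eq:LSI}, with $L=1$ and $\tau=2^{-m-5}\rho^2$, yields
\[
 -\log V(\rho)\le2+\frac{m(m+5)}2\log2-m\log\rho+(D+1)^2-\log V(D).
\]
Together with \eqref{eq:ratio}, this is \eqref{eq:vol}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
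Rescale so that $r_0=1$, and let $E=B_{g(0)}(x_0,1)$. By \eqref{eq:hyp}, $-g\le Rc\le g$ on $E\times[0,1]$. Thus $g(t)\le e^2g(0)$ and $dv_{g(t)}\ge e^{-m}dv_{g(0)}$ on $E$. Since $d_{g(t)}(x,x_0)<A$, it follows that
\[
 E\subset B_{g(t)}(x_0,3)\subset B_{g(t)}(x,A+3),\qquad |E|_{g(t)}\ge e^{-m}A^{-1}.
\]
Apply Theorem~\ref{thm:vol} with $T=t$, radius $r\sqrt t\le r$, and $D=(A+3)/\sqrt t$. As $t\ge A^{-1}$, we have $D+1\le5A^{3/2}$. Therefore
\[
 |B_{g(t)}(x,r)|_{g(t)}\ge|B_{g(t)}(x,r\sqrt t)|_{g(t)}\ge c_me^{-25A^3}r^m|E|_{g(t)}\ge\kappa r^m .\qedhere
\]
\end{proof}

\section{Complete flows without a curvature bound}\label{sec:complete}

Now let $g(t)$, $t\in[0,1]$, be any complete Ricci flow. The curvature bound was used only through (A) and (B), and (B) was used only for Proposition~\ref{prop:LY}. We shall prove (A), and then prove Proposition~\ref{prop:LY} without (B). The localization follows B.-L.~Chen~\cite{Ch}.

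We need Perelman's distance estimate \cite[Lemma 8.3(a)]{Pe}. If $Rc\le(m-1)K$ on $B_{g(t)}(p,1)$ at a time $t$, then at that time the function $d=d_{g(t)}(p,\cdot)$ satisfies
\begin{align}\label{eq:dist}
 \square d\ge-(m-1)\big(\tfrac23K+1\big)
\end{align}
outside this ball, in the sense of upper barriers.

\begin{lemma}[\textbf{Maximum principle}]\label{lem:mp}
Let $Q$ be continuous on $M\times[t_0,t_1]$ and smooth for $t>t_0$. Suppose that $Q(\cdot,t_0)\ge0$, that $\square Q\ge0$, and that for some constant $C$
\begin{align}\label{eq:mp1}
 Q\ge-C\big(1+\sqrt{\square Q}\big).
\end{align}
Then $Q\ge0$. If $t_0\ge\frac12$, one may replace \eqref{eq:mp1} by
\begin{align}\label{eq:mp2}
 Q\ge-C\big(1+|R|+\sqrt{\square Q}\big).
\end{align}
Moreover, $R\ge-\frac m{2t}$ on $M\times(0,1]$.
\end{lemma}

\begin{proof}
Fix $p\in M$. The sets $\{d\le\Lambda\}\subset M\times[0,1]$ are compact. Indeed, for $t$ near any $t_*$, the metric $g(t)$ is close to $g(t_*)$ on the relatively compact ball $B_{g(t_*)}(p,\Lambda+1)$, so this ball contains $\{d(\cdot,t)\le\Lambda\}$. By \eqref{eq:dist}, there is then an $N>0$ with $\square(d+Nt)\ge0$ wherever $d>1$.

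Choose a smooth nonincreasing $\chi$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For $\Lambda>N+1$, the compactly supported function $\eta=\chi^4\big((d+Nt)/\Lambda\big)$ satisfies
\[
 \square\eta+2\eta^{-1}|\nabla\eta|^2\le C_1\Lambda^{-2}\sqrt\eta
\]
where $\eta>0$, with $C_1$ depending only on $\chi$.

Let $\delta>0$, and suppose that $\eta Q+\delta(t-t_0)$ has a negative minimum. At the minimum point $t>t_0$, $\eta>0$ and $Q<0$. Replacing $d$ by an upper barrier preserves the minimum, so we may treat $\eta$ as smooth there. Using $\nabla(\eta Q)=0$, we find
\[
 -\delta\ge\square(\eta Q)=\eta\,\square Q+Q\big(\square\eta+2\eta^{-1}|\nabla\eta|^2\big).
\]
With $\beta=CC_1\Lambda^{-2}$, condition \eqref{eq:mp1} now gives
\[
 \delta+\eta\,\square Q\le\beta\big(1+\sqrt{\eta\,\square Q}\big)\le\beta+\tfrac14\beta^2+\eta\,\square Q .
\]
This is impossible for large $\Lambda$. Letting $\Lambda\to\infty$ and then $\delta\to0$, we obtain $Q\ge0$.

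Next take $Q=t^2R+\frac m2t$ on $[0,1]$. By \eqref{eq:bochner} with $\phi=0$ and $a=t$, we have $\square Q\ge\frac2m(tR+\frac m2)^2\ge\frac2mQ^2$. So \eqref{eq:mp1} holds, and $R\ge-\frac m{2t}$.

Finally, assume \eqref{eq:mp2} and $t_0\ge\frac12$. For $\alpha>0$, the function $Q_\alpha=Q+\alpha(R+m)\ge Q$ satisfies $\square Q_\alpha\ge\square Q+\frac{2\alpha}mR^2$. It therefore satisfies \eqref{eq:mp1}, with a constant depending on $\alpha$. Hence $Q_\alpha\ge0$, and we let $\alpha\to0$.
\end{proof}

Bounded supersolutions satisfy \eqref{eq:mp1}, and bounded heat solutions exist by exhaustion. Thus (A) holds, Lemma~\ref{lem:mass} remains valid, and we can define $w$ and $G$ by \eqref{eq:def}. The function $w$ is bounded and smooth, and it satisfies \eqref{eq:super}.

\begin{lemma}[\textbf{Bernstein estimate}]\label{lem:grad}
If $\Phi$ is a smooth heat solution on $M\times[\sigma,1]$ with $|\Phi|\le1$, then $(t-\sigma)|\nabla\Phi|^2\le10$.
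\end{lemma}

\begin{proof}
Let $W=(7+\Phi^2)|\nabla\Phi|^2$. By \eqref{eq:three},
\[
 \square W\le-2|\nabla\Phi|^4-2(7+\Phi^2)|\nabla^2\Phi|^2+8|\Phi||\nabla\Phi|^2|\nabla^2\Phi|\le-|\nabla\Phi|^4\le-\tfrac1{64}W^2 .
\]
Put $\theta=t-\sigma\le1$ and $Q=64\theta-\theta^2W$. Then $\square Q\ge\frac1{64}(64-\theta W)^2\ge\frac1{64}Q^2$. Lemma~\ref{lem:mp} gives $\theta W\le64$.
\end{proof}

Since $\square w$ may now be unbounded, we replace $\partial_sG$ by a difference quotient.

\begin{proposition}[\textbf{Li-Yau type inequality on complete flows}]\label{prop:LYc}
The functions $G$, $\nabla G$ and $\nabla^2G$ are continuous on $M\times[\frac12,1]$. Inequality \eqref{eq:LY} holds with $\partial_sG$ understood as the upper right derivative.
\end{proposition}

\begin{proof}
Write $\Phi^\sigma(\cdot,t)=P_{\sigma,t}\big(w(\cdot,\sigma)\big)$ for $\frac12\le\sigma\le t\le1$. These solutions are uniformly bounded. Local parabolic estimates, up to the initial time, bound their derivatives on compact sets uniformly in $\sigma$. By the Arzel\`a-Ascoli theorem and the uniqueness of bounded solutions, $\Phi^\sigma$ and its derivatives in $(x,t)$ are jointly continuous in $(\sigma,x,t)$. This proves the first assertion.

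Fix $\frac12\le s<s'<1$. For $t\in(s,1]$, let $\phi(\cdot,t)$ be the average of $\Phi^\sigma(\cdot,t)$ over $s\le\sigma\le\min\{t,s'\}$. Then
\[
 \square\phi=\frac{w-\phi}{t-s}\ \text{ on }(s,s'],\qquad \square\phi=0\ \text{ on }[s',1].
\]
By Lemma~\ref{lem:grad}, $|\nabla\Phi^\sigma|\le C(t-\sigma)^{-1/2}$. Averaging in $\sigma$ gives
\begin{align}\label{eq:gradphi}
 (t-s)|\nabla\phi|^2\le4C^2 .
\end{align}

\emph{Step 1: the interval $[s,s']$.} With the source term $k=\square\phi$, the computation in Lemma~\ref{lem:bochner} becomes
\[
 \square S_1(\phi)=2|Rc-\nabla^2\phi|^2-2\Delta k-2\langle\nabla\phi,\nabla k\rangle .
\]
Here $k=(w-\phi)/(t-s)$, and
\[
 -2\Delta(w-\phi)-2\langle\nabla\phi,\nabla(w-\phi)\rangle=S_1(w)-S_1(\phi)+|\nabla(w-\phi)|^2 .
\]
Consequently $Q_1=(t-s)S_1(\phi)+\Phi^s-w$ satisfies
\[
 \square Q_1\ge2(t-s)|Rc-\nabla^2\phi|^2+S_1(w)-\square w\ge\frac{2(t-s)}m(R-\Delta\phi)^2,
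\]
by \eqref{eq:super}. The function $Q_1$ extends continuously by $0$ to $t=s$. It satisfies \eqref{eq:mp2}, because of \eqref{eq:gradphi} and the identity
\begin{align}\label{eq:split}
 S_a(\phi)=2a(aR-\Delta\phi)-a^2R-|\nabla\phi|^2 .
\end{align}
So $Q_1\ge0$ by Lemma~\ref{lem:mp}. At $t=s'$ this reads $(s'-s)S_1(\phi)\ge\Phi^{s'}-\Phi^s$.

\emph{Step 2: the interval $[s',1]$.} Let $a(t)$ be affine with $a(s')=1$ and $a(1)=b$, and put
\[
 Q_2=S_a(\phi)+\frac m2(a')^2(t-s')-\frac{\Phi^{s'}-\Phi^s}{s'-s}.
\]
By Step 1, $Q_2\ge0$ at $t=s'$. By \eqref{eq:bochner}, $\square Q_2\ge\frac2m\big(aR-\Delta\phi+\frac m2a'\big)^2$. Again \eqref{eq:gradphi} and \eqref{eq:split} give \eqref{eq:mp2}, so $Q_2\ge0$. At $t=1$ we obtain
\[
 \frac{G(\cdot,s')-G(\cdot,s)}{s'-s}\le S_b\Big(\frac1{s'-s}\int_s^{s'}G(\cdot,\sigma)\,d\sigma\Big)+\frac{m(1-b)^2}{2(1-s')}.
\]
Let $s'\downarrow s$.
\end{proof}

A continuous function whose upper right derivative is bounded above by a continuous function obeys the corresponding integrated inequality. We used \eqref{eq:LY} only by integrating it in $s$: along a curve in Corollary~\ref{cor:upper}, where the continuity of $\nabla G$ justifies the chain rule, and at a fixed point in Proposition~\ref{prop:LSI}. Hence these two results, and with them Theorems~\ref{thm:vol} and~\ref{thm:main}, hold for every complete Ricci flow.

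\end{document}
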